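\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\SSn}{\mathcal{S}_n}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Posterior asymptotics of log-normal priors for Darcy's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recovering a conductivity from noisy values of the solution of an elliptic equation is a standard test case of Bayesian inversion. In computations the log-conductivity receives a Gaussian prior that does not depend on the sample size, often with a heavy-tailed hyperprior on its amplitude. Existing frequentist theory shrinks or truncates this prior and keeps the conductivity away from zero, because the condition number of the elliptic operator has tails too heavy for the usual sieve argument. We show that for smooth enough fields these modifications are unnecessary. Under a Mat\'ern prior with fixed amplitude, the posterior is consistent for the conductivity and contracts at the minimax prediction rate. Under a polynomially tailed hyperprior it attains that rate adaptively. The proof combines a summability condition, which charges the entropy of each slice of the parameter space to its prior mass, with a stability estimate that needs no bound on the contrast.
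\end{abstract}

\noindent\textbf{Keywords:} Bayesian inverse problems; condition number; Darcy flow; log-normal prior; posterior contraction; summability

\section{Introduction}

Let $\OO\subset\R^d$ be a bounded domain with smooth boundary, and let $g\in C^\infty(\bar\OO)$ be a known, strictly positive source. For a log-conductivity $\theta$, denote by $u_\theta$ the solution of
\begin{equation}\label{eq:pde}
-\nabla\cdot(e^{\theta}\nabla u)=g\ \text{ in }\OO,\qquad u=0\ \text{ on }\partial\OO .
\end{equation}
Darcy's problem is to recover $\theta_0$ from
\[
Y_i=u_{\theta_0}(X_i)+W_i,\qquad i=1,\dots,n,
\]
where the $X_i$ are uniform on $\OO$, the $W_i$ are standard normal, and all are independent. Following \citet{St10} and \citet{DS11}, the customary prior is log-normal:
\begin{equation}\label{eq:prior}
\theta=\sigma F,\qquad \sigma\sim\pi .
\end{equation}
Here $F$ is a Gaussian field, typically of Mat\'ern type, and the amplitude $\sigma>0$ is either fixed or drawn independently of $F$.

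The frequentist theory concerns other priors. \citet{Vo13} obtains rates under boundedness or exponential moment conditions. The work closest to ours is \citet{GN20}, which builds on \citet{MNP21}. There the Gaussian field is multiplied by a factor tending to zero with $n$, or is truncated to finitely many wavelets. It is then passed through a link function bounded below by a known positive constant, and the conductivity is known near the boundary. The rescaled construction underlies the general theory in \citet{Ni23} and its extension to Laplace priors by \citet{AW24}. \citet{KSV24} obtain adaptive results by placing the prior on a linear transform of $u$ in place of the coefficient. As far as we know, it has remained open whether the posterior under \eqref{eq:prior} is consistent, even for fixed $\sigma$.

The obstacle is the contrast $\exp(\max\theta-\min\theta)$, which bounds the condition number of the operator in \eqref{eq:pde} relative to the Laplacian. The constants in the usual continuity and stability estimates grow with powers of the extreme values of $e^\theta$. For fixed $\sigma$ the contrast has log-normal tails, and for polynomially tailed $\pi$ its tails are only logarithmic. A sieve with exponentially small complement must therefore contain fields for which those estimates are useless.

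\citet{CD17} met a similar obstacle in mixtures of multivariate normals, where the condition number of a Wishart matrix has polynomial tails. Instead of truncating the prior, they sliced the parameter space by the offending quantity and summed covering numbers weighted by prior masses. This device goes back to \citet{Wa04}, \citet{LPW05} and \citet{GV07}. We carry it over to \eqref{eq:pde}, which takes two new estimates. The first shows that a field of arbitrary size whose solution is roughly correct is already close to $\theta_0$ in $C^1$. The second shows that near $\theta_0$ the prior mass of a slice decays at the same exponential order as its covering number grows. Together they give the minimax prediction rate for the ordinary posterior under \eqref{eq:prior}. No rescaling, lower bound on the conductivity, boundary information or upper bound on the tails of $\pi$ is needed. We do require smoothness at least $d+4$ for fixed amplitude, and at least $2d+11$ for a general hyperprior.

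Section~\ref{sec:main} contains the main theorem and its proof. Section~\ref{sec:ill} applies it to common priors, and Section~\ref{sec:rates} gives a rate for the conductivity itself. Section~\ref{sec:disc} lists what remains open. Auxiliary proofs are collected in the Appendix.

\section{Posterior contraction}\label{sec:main}

We write $H^s=H^s(\OO)$ and $C^j=C^j(\bar\OO)$, with their full norms, and
\[
\|w\|_*=\sup\Big\{\int_\OO w\varphi:\ \|\varphi\|_{H^1}\le1\Big\}.
\]
Put $f=e^\theta$, $f_0=e^{\theta_0}$ and $u_0=u_{\theta_0}$. Let $\mu$ be the uniform law on $\OO$, $p_\theta$ the density of $(X_1,Y_1)$, and $P_0$ the law of the data. The Hellinger distance is $d_H(p,q)=\|\sqrt p-\sqrt q\|_{L^2}$, and $N(\epsilon,A,\cdot)$ is the least number of closed balls of radius $\epsilon$ covering $A$. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, never depend on $n$.

Throughout, $F$ satisfies the following condition for some $\nu>0$, where $\alpha=\nu+d/2$ and $k=\lceil\nu\rceil-1$.
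\begin{quote}
(P) $F$ is a centred Gaussian element of $C^k$, and its reproducing kernel Hilbert space $\mathbb H$ equals $H^\alpha$ with equivalent norms.
\end{quote}
A stationary Mat\'ern field of smoothness $\nu$, restricted to $\bar\OO$, satisfies (P) \citep[see][]{VZ11}. The truth satisfies $\theta_0\in H^\beta$, where $d+4\le\beta\le\nu$. Set
\[
\ell_n=n^{-1/(2\beta+2+d)},\qquad \delta_n=\ell_n^{\beta+1},\qquad \sigma_n=\ell_n^{\beta-\nu},\qquad\gamma=\frac{d}{\nu+1},
\]
so that $n\delta_n^2=\ell_n^{-d}$. The sequence $\delta_n$ is the minimax rate for estimating $u_0$ over balls of $H^\beta$ \citep{NGW20,GN20}. We ask that $\pi$ charge amplitudes of order $\sigma_n$: for some $c_1,c_2,c_3>0$ and all large $n$,
\begin{equation}\label{eq:mass}
\pi([c_1\sigma_n,c_2\sigma_n])\ge \exp(-c_3n\delta_n^2).
\end{equation}
When $\beta=\nu$ we have $\sigma_n=1$, and every $\pi$ satisfies \eqref{eq:mass}.

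Let $\Pi$ be the prior of $(\sigma,F)$ and $\Pi_n$ the posterior. Define
\[
I_n(A)=\int_A\prod_{i\le n}\frac{p_\theta}{p_{\theta_0}}(X_i,Y_i)\,d\Pi,
\]
and let $I_n$ be its value on the whole space, so that $\Pi_n(A)=I_n(A)/I_n$. The forward map is well behaved on
\[
\BB=\{\theta\in C^1:\ \|\theta-\theta_0\|_{C^1}\le1\},
\]
and this suffices to bound $I_n$ from below.

\begin{lemma}\label{lem:support}
(i) The solutions $u_\theta$, $\theta\in\BB$, are uniformly bounded. For $\theta,\theta'\in\BB$,
\[
d_H(p_\theta,p_{\theta'})\asymp\|u_\theta-u_{\theta'}\|_{L^2}\lesssim\|\theta-\theta'\|_* .
\]
(ii) Under \eqref{eq:mass} there is $C_0$ such that $P_0(I_n\ge e^{-C_0n\delta_n^2})\to1$.
\end{lemma}

The numerator is controlled by a summability condition. With $\lambda=1$ it is the type of condition used by \citet{GV07} and \citet{CD17}. We need a small $\lambda$, which gives the prior mass more weight than the entropy. \citet{XR09} use unequal exponents in a similar way.

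\begin{theorem}\label{th:sum}
Suppose that $P_0(I_n\ge e^{-C_0n\delta_n^2})\to1$. Let $(A_{n,j})_j$ be countably many sets such that $d_H(p_\theta,p_{\theta_0})\ge r_{n,j}$ on $A_{n,j}$, and put $N_{n,j}=N(r_{n,j}/4,A_{n,j},d_H)$. If, for some $\lambda\in(0,1]$,
\begin{equation}\label{eq:sum}
\sum_j\Pi(A_{n,j})^{1/2}\Big(N_{n,j}^{1/2}\,e^{-nr_{n,j}^2/8}\Big)^{\lambda}=o\big(e^{-C_0n\delta_n^2/2}\big),
\end{equation}
then $\Pi_n(\bigcup_jA_{n,j})\to0$ in $P_0$-probability.
\end{theorem}

To use Theorem~\ref{th:sum} we must first confine the posterior to $\BB$. The solution $u_\theta$ may be very large, so we measure the fit by
\[
D(\theta)^2=\int\min\{(u_\theta-u_0)^2,1\}\,d\mu .
\]
The next lemma assumes no bound on $\|\theta\|_\infty$. It only compares the derivatives of $\theta$ with the size of $\theta$.

\begin{lemma}\label{lem:loc}
Let $m=\lceil\beta\rceil$ and $t=(2+d/2)/m$, and let $b>0$ satisfy
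\begin{equation}\label{eq:b}
\tfrac12(\beta+1)(1-t)-b(m+1)t>\tfrac32b .
\end{equation}
Fix $K>0$. For all large $n$, every $\theta\in C^k$ such that
\[
\|\theta\|_{C^k}\le K\ell_n^{-bk}(1+\|\theta\|_\infty),\qquad D(\theta)^2\le K\delta_n
\]
belongs to $\BB$.
\end{lemma}

The weights in \eqref{eq:sum} cannot come from $\pi$, whose tails are unrestricted. They come from the fact that a field of large amplitude rarely produces an accurate solution.

\begin{lemma}\label{lem:mass}
There are $c,C>0$ such that, for all $\sigma,r>0$,
\[
\Pr\big(\sigma F\in\BB,\ \|u_{\sigma F}-u_0\|_{L^2}\le r\big)\le C\exp\{-c(\sigma/r)^\gamma\}.
\]
\end{lemma}

Local prior masses are used to control a scale parameter by \citet{RS17}. Lemma~\ref{lem:mass} supplies such a bound through the nonlinear map $\theta\mapsto u_\theta$. We can now state the main result.

\begin{theorem}\label{th:main}
Let $F$ satisfy (P) and let $\theta_0\in H^\beta$. Assume that either
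\begin{itemize}
\item[(a)] $\beta=\nu\ge d+4$ and $\pi$ has bounded support, or
\item[(b)] $2d+11\le\beta\le\nu$ and $\pi$ satisfies \eqref{eq:mass}.
\end{itemize}
Then, for $M$ large enough,
\[
\Pi_n\Big(\|\theta-\theta_0\|_{C^1}\le1,\ \ \|u_\theta-u_0\|_{L^2}\le Mn^{-\frac{\beta+1}{2\beta+2+d}}\Big)\to1
\]
in $P_0$-probability.
\end{theorem}

\begin{proof}
Write $\ell=\ell_n$, and call a sequence of sets negligible if its posterior probability tends to zero in $P_0$-probability. Condition \eqref{eq:mass} holds in both cases, so Lemma~\ref{lem:support}(ii) applies. Since $E_0I_n(A)=\Pi(A)$, sets of prior mass at most $e^{-(C_0+1)n\delta_n^2}$ are negligible. In particular $\{F\notin\SSn\}$ is negligible, where $\SSn$ is the sieve of Lemma~\ref{lem:sieve} in the Appendix with $A=C_0+1$.

\emph{Step 1: a crude rate.} We test on the size of the residuals, as in nonparametric signal detection \citep{IS03}. No entropy bound is needed for this. Let $Z_i=\exp\{-(Y_i-u_0(X_i))^2/2\}\in[0,1]$. Then $E_0Z_i=2^{-1/2}$, and for every $\theta$,
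\[
E_0Z_i-E_\theta Z_i=2^{-1/2}\int\big(1-e^{-(u_\theta-u_0)^2/4}\big)d\mu\ge D(\theta)^2/8 .
\]
Let $\phi_n$ be the indicator of $n^{-1}\sum Z_i<2^{-1/2}-K_1\delta_n/16$. By Hoeffding's inequality, both $E_0\phi_n$ and $\sup\{E_\theta(1-\phi_n):D(\theta)^2>K_1\delta_n\}$ are at most $\exp(-K_1^2n\delta_n^2/128)$. By Fubini's theorem, so is $E_0[(1-\phi_n)I_n(D^2>K_1\delta_n)]$. Hence $\{D^2>K_1\delta_n\}$ is negligible for large $K_1$.

\emph{Step 2: localisation.} In case (a), $F\in\SSn$ gives $\|\theta\|_{C^k}\lesssim\ell^{-d/2}$, and we take $b=d/(2k)$. Here $m=k+1\ge d+4$, so $t\le1/2$ and $b<1/2$. The left side of \eqref{eq:b} is at least
\[
\frac{d+5}4-\frac{b(k+2)}2=\frac54-b>\frac32b .
\]
In case (b), $F\in\SSn$ gives $\|\theta\|_{C^k}\lesssim\ell^{-\alpha}\|\theta\|_\infty$ for every $\sigma$, because the amplitude cancels. We take $b=\alpha/k\le(\nu+d/2)/(\nu-1)<5/4$. Since $m\ge\beta$, the left side of \eqref{eq:b} is at least
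\[
\Big(1+\frac1\beta\Big)\Big\{\frac\beta2-\frac74\Big(2+\frac d2\Big)\Big\}>2>\frac32b .
\]
In both cases, Step 1 and Lemma~\ref{lem:loc} show that $\{\theta\notin\BB\}$ is negligible.

\emph{Step 3: summability.} For $l\ge0$ put $r_l=2^lM_1\delta_n$. Define the intervals $J_{0,l}=(0,r_l]$ and $J_{j,l}=(2^{j-1}r_l,2^jr_l]$ for $j\ge1$, and the slices
\[
A_{j,l}=\big\{F\in\SSn,\ \theta\in\BB,\ \sigma\in J_{j,l},\ r_l<d_H(p_\theta,p_{\theta_0})\le2r_l\big\}.
\]
By Lemma~\ref{lem:support}(i) and the entropy bound \eqref{eq:entropy}, with $s=2^jr_l$ and $\epsilon=c2^{-j}$,
\[
\log N(r_l/4,A_{j,l},d_H)\le C_1(\ell^{-d}+2^{j\gamma}).
\]
On $A_{j,l}$ we have $\|u_\theta-u_0\|_{L^2}\lesssim r_l$. Integrating the bound of Lemma~\ref{lem:mass} over $\sigma\in J_{j,l}$ gives
\[
\Pi(A_{j,l})\le C\exp(-c_42^{j\gamma}),
\]
which is trivial for $j=0$. None of these constants depends on $M_1$. Choose $\lambda=\min\{1,c_4/(2C_1)\}$. The sum in \eqref{eq:sum} is then at most a constant times
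\[
\sum_{j\ge0}e^{-c_42^{j\gamma}/4}\ \sum_{l\ge0}\exp\Big\{\lambda\Big(\frac{C_1}2-\frac{4^lM_1^2}8\Big)\ell^{-d}\Big\}.
\]
The first series converges. The second is $o(e^{-C_0\ell^{-d}/2})$ when $M_1$ is large. By Theorem~\ref{th:sum}, the union of the slices is negligible. Thus the posterior concentrates on $\{\theta\in\BB,\ d_H(p_\theta,p_{\theta_0})\le M_1\delta_n\}$, and Lemma~\ref{lem:support}(i) completes the proof.
\end{proof}

\section{Illustration}\label{sec:ill}

In this section $F$ is a stationary Mat\'ern field with smoothness $\nu$ and any fixed range. None of the priors below depends on $n$, and no cut-off is applied near $\partial\OO$. Taking $\pi$ to be a point mass in Theorem~\ref{th:main}(a) covers the plain log-normal prior.

\begin{corollary}\label{cor:fixed}
Let $\theta=\sigma F$ with $\sigma>0$ fixed and $\nu\ge d+4$. For every $\theta_0\in H^\nu$, the posterior of $u_\theta$ contracts to $u_0$ in $L^2$ at the rate $n^{-(\nu+1)/(2\nu+2+d)}$.
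\end{corollary}

In linear Gaussian models, learning the amplitude lets a smooth prior adapt to rougher truths \citep{SVZ13}. The same holds here.

\begin{corollary}\label{cor:adapt}
Let $\nu\ge2d+11$. Suppose that $\pi$ has a density bounded below by $cs^{-a}$ for all large $s$, for some $a,c>0$. For every $\beta\in[2d+11,\nu]$ and every $\theta_0\in H^\beta$, the posterior of $u_\theta$ contracts to $u_0$ in $L^2$ at the rate $n^{-(\beta+1)/(2\beta+2+d)}$.
\end{corollary}

This includes the half-Cauchy prior on $\sigma$. It also includes the inverse-gamma prior on $\sigma^2$, under which $\theta$ is a Student process. The prior does not use $\beta$, and the rate has no logarithmic factor.

\begin{remark}
The penalised complexity prior of \citet{FSLR19} makes $\sigma$ exponential. Then $-\log\pi([\sigma_n,2\sigma_n])\lesssim\ell_n^{-(\nu-\beta)}$. So \eqref{eq:mass}, and with it the conclusion of Corollary~\ref{cor:adapt}, holds for $\max\{2d+11,\nu-d\}\le\beta\le\nu$.
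\end{remark}

\section{Convergence rates for the conductivity}\label{sec:rates}

Theorem~\ref{th:main} concerns the solution, whereas the object of interest is the coefficient. Passing from one to the other costs two derivatives of $u_\theta$, and so requires some regularity of posterior draws. Lemma~\ref{lem:mass} provides this regularity by bounding the amplitude.

\begin{proposition}\label{prop:rate}
Under the assumptions of Theorem~\ref{th:main}, for $M$ large enough, $\Pi_n(\sigma\le M\sigma_n)\to1$ and
\[
\Pi_n\Big(\|\theta-\theta_0\|_{L^2}+\|e^\theta-e^{\theta_0}\|_{L^2}\le M\,n^{-\frac{\beta-1-(d+2)/\nu}{2\beta+2+d}}\Big)\to1
\]
in $P_0$-probability.
\end{proposition}

In particular, the posteriors in Corollaries~\ref{cor:fixed} and~\ref{cor:adapt} are consistent for the conductivity, at a polynomial rate. For comparison, \citet{NGW20} obtain the exponent $(\beta-1)/(2\beta+2+d)$ in the white noise model, using a penalised least squares estimator tuned to a known $\beta$. Our exponent falls short of theirs through the term $(d+2)/\nu$. We do not claim that it is optimal.

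\section{Discussion}\label{sec:disc}

The ordinary posterior for Darcy's problem under a sufficiently smooth log-normal prior is consistent and attains the minimax prediction rate. Heavy-tailed priors are often analysed by tempering the likelihood \citep{AC24,ACE26}. That is not needed here, because entropy and local prior mass have the same exponential order on every slice.

Several cases are not covered. The thresholds $d+4$ and $2d+11$ come from Step 1 and from interpolation inequalities, and we have no reason to think them sharp. The popular choices $\nu=3/2$ and $\nu=5/2$ remain open. Step 1 uses the known noise variance, and Lemma~\ref{lem:loc} uses the positivity of the source. We have also kept the range of the field fixed. A heavy-tailed prior on the inverse range would favour rapidly oscillating fields, to which Lemma~\ref{lem:loc} does not apply.

\section*{Appendix}

We write $\ell=\ell_n$, $v=u_\theta-u_0$ and $q=\theta-\theta_0$. Standard elliptic theory is used as in \citet{GT01} and \citet{LM72}. By the maximum principle, $u_\theta\ge0$. We use two interpolation inequalities on $\OO$:
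\begin{align}
\|w\|_{C^j}&\lesssim\|w\|_\infty^{1-j/i}\|w\|_{C^i}^{j/i}, && 0\le j\le i,\label{eq:int1}\\
\|w\|_{C^j}&\lesssim\|w\|_{L^2}^{1-(j+d/2)/i}\|w\|_{H^i}^{(j+d/2)/i}, && j+d/2<i.\label{eq:int2}
\end{align}
Equation \eqref{eq:pde} can be written as
\begin{equation}\label{eq:nondiv}
\Delta u_\theta=-\nabla\theta\cdot\nabla u_\theta-ge^{-\theta}.
\end{equation}
Since $\beta-1>d/2$, multiplication by $\nabla\theta_0$ is bounded on $H^s$ for $0\le s\le\beta-1$, and $e^{-\theta_0}\in H^\beta$. Iterating \eqref{eq:nondiv} gives $u_0\in H^{\beta+1}$. By Sobolev embedding, $\theta_0,u_0\in C^3$.

Let $(e_i)$ be the $L^2$-orthonormal eigenfunctions of the covariance operator of $F$. Then $F=\sum_i\tau_i\xi_ie_i$ with independent standard normal $\xi_i$. The $\tau_i$ are the singular values of the embedding $\mathbb H\subset L^2$, so $\tau_i\asymp i^{-\alpha/d}$ \citep{ET96}. Interpolation between $L^2$ and $H^\alpha$ \citep{LM72}, followed by duality, gives for $w=\sum w_ie_i$
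\begin{equation}\label{eq:scale}
\|w\|_{H^s}^2\asymp\sum_ii^{2s/d}w_i^2\quad(0\le s\le\alpha),\qquad \|w\|_*^2\asymp\sum_ii^{-2/d}w_i^2 .
\end{equation}
Fernique's theorem gives
\begin{equation}\label{eq:fern}
\Pr(\|F\|_{C^k}>y)\le Ce^{-cy^2}.
\end{equation}
For integers $1\le i\le x$ put $\omega_i=(i/x)^{(\alpha+1)/d}$. Since $x!\ge(x/e)^x$ and $2(\alpha+1)/d=1+2/\gamma$,
\begin{equation}\label{eq:omega}
\prod_{i\le x}\omega_i\ge e^{-Cx},\qquad\sum_{i\le x}i^{-2(\alpha+1)/d}\omega_i^2=x^{-2/\gamma}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
(i) The duality argument follows \citet{NGW20}. On $\BB$, the functions $f$, $1/f$ and $\nabla\theta$ are uniformly bounded. The energy estimate bounds $\|u_\theta\|_{H^1}$. Apply the $L^{d+2}$ estimate for the Dirichlet Laplacian to \eqref{eq:nondiv}, and absorb the first-order term by Ehrling's inequality. This bounds $u_\theta$ in $W^{2,d+2}\subset C^1$, uniformly on $\BB$. The identity
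\[
d_H^2(p_\theta,p_{\theta'})=2\int\big(1-e^{-(u_\theta-u_{\theta'})^2/8}\big)d\mu
\]
now gives the equivalence of the two distances.

Let $w=u_\theta-u_{\theta'}$, and let $z\in H^1_0$ solve $-\nabla\cdot(f\nabla z)=w$. As above, $\|z\|_{H^2}\lesssim\|w\|_{L^2}$. Write $e^{\theta'}-e^\theta=(\theta'-\theta)a$, where $\|a\|_{C^1}\lesssim1$. Then
\[
\|w\|_{L^2}^2=\int f\nabla w\cdot\nabla z=\int(\theta'-\theta)\,a\,\nabla u_{\theta'}\cdot\nabla z\le\|\theta-\theta'\|_*\,\|a\nabla u_{\theta'}\cdot\nabla z\|_{H^1}.
\]
By H\"older's inequality and the embedding $H^1\subset L^{2+4/d}$, the last norm is $\lesssim\|u_{\theta'}\|_{W^{2,d+2}}\|z\|_{H^2}\lesssim\|w\|_{L^2}$.

(ii) Let $x=\lceil\ell^{-d}\rceil$. By \eqref{eq:omega}, the event $\{|\xi_i|\le\omega_i,\ i\le x\}$ has probability at least $e^{-Cx}$. Independently, by Markov's inequality, $\sum_{i>x}i^{-2(\alpha+1)/d}\xi_i^2\lesssim x^{-2/\gamma}$ with probability at least $1/2$. Combining this with \eqref{eq:fern}, we find that for large $K$ the event
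\[
E=\{\|F\|_*\le C\ell^{\nu+1},\ \|F\|_{C^k}\le K\ell^{-d/2}\}
\]
has probability at least $e^{-C\ell^{-d}}$.

Fix $\sigma\in[c_1\sigma_n,c_2\sigma_n]$. On $E$ we have $\|\sigma F\|_*\lesssim\ell^{\beta+1}$ and $\|\sigma F\|_{H^k}\lesssim\ell^{\beta-\alpha}$. Take $s=(d+3)/2$ and note that $(\alpha+1)/(k+1)\le3/2$. By \eqref{eq:scale} and H\"older's inequality,
\[
\|\sigma F\|_{C^1}\lesssim\|\sigma F\|_{H^s}\lesssim\ell^{\beta+1-(s+1)(\alpha+1)/(k+1)}\le\ell^{(d+5)/4}\to0 .
\]
So the symmetric set $U=\{w:\|w\|_*\le C\delta_n,\ \|w\|_{C^1}\le1/2\}$ has $\Pr(\sigma F\in U)\ge e^{-C\ell^{-d}}$.

Let $\bar\theta$ be the projection of $\theta_0$ on $e_1,\dots,e_x$. By \eqref{eq:scale}, $\|\theta_0-\bar\theta\|_*\lesssim\delta_n$ and $\|\bar\theta\|_{\mathbb H}^2/\sigma^2\lesssim\ell^{-d}$. Also $\bar\theta\to\theta_0$ in $H^\beta\subset C^1$. The Cameron--Martin formula and the symmetry of $U$ give
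\[
\Pr(\sigma F\in\bar\theta+U)\ge e^{-\|\bar\theta\|_{\mathbb H}^2/(2\sigma^2)}\Pr(\sigma F\in U)\ge e^{-C\ell^{-d}}.
\]
With \eqref{eq:mass} and part (i), the set $V=\{\theta\in\BB,\ \|v\|_{L^2}\le C\delta_n\}$ has $\Pi(V)\ge e^{-Cn\delta_n^2}$. On $V$, the first two $P_0$-moments of $\log(p_{\theta_0}/p_\theta)$ are at most some $\epsilon^2\asymp\delta_n^2$. Lemma 8.1 of \citet{GGV00} states that then $P_0(I_n\le\Pi(V)e^{-2n\epsilon^2})\le1/(n\epsilon^2)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sum}]
The argument is that of \citet{Wa04}. Fix $j$ and drop the indices. Partition $A$ into at most $N$ pieces $A^s$, each contained in a Hellinger ball of radius $r/4$ that meets $A$. Such a ball is convex and lies at distance at least $r/2$ from $p_{\theta_0}$.

The ratio $I_{i+1}(A^s)/I_i(A^s)$ equals $(\bar p/p_{\theta_0})(X_{i+1},Y_{i+1})$. Here $\bar p$ is a mixture of densities in the ball and depends only on the first $i$ observations. The conditional expectation of the square root of this ratio is $1-d_H^2(\bar p,p_{\theta_0})/2\le e^{-r^2/8}$. By iteration and the Cauchy--Schwarz inequality,
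\[
E_0I_n(A)^{1/2}\le\sum_s\Pi(A^s)^{1/2}e^{-nr^2/8}\le\Pi(A)^{1/2}N^{1/2}e^{-nr^2/8}.
\]
Jensen's inequality also gives $E_0I_n(A)^{1/2}\le\Pi(A)^{1/2}$. The geometric mean of the two bounds, with weights $\lambda$ and $1-\lambda$, is the $j$th term of \eqref{eq:sum}. On the event $\{I_n\ge e^{-C_0n\delta_n^2}\}$,
\[
\Pi_n\Big(\bigcup_jA_{n,j}\Big)^{1/2}\le e^{C_0n\delta_n^2/2}\sum_jI_n(A_{n,j})^{1/2},
\]
and the expectation of the right side tends to zero.
\end{proof}

\begin{lemma}\label{lem:sieve}
For every $A>0$ there are $K,C>0$ and sets $\SSn$ such that $\Pr(F\notin\SSn)\le e^{-An\delta_n^2}$ for large $n$,
\[
\|F\|_{C^k}\le K\ell^{-d/2}\quad\text{and}\quad\|F\|_\infty\ge\ell^\nu/K\qquad\text{for }F\in\SSn,
\]
and, for all $s,\epsilon>0$,
\begin{equation}\label{eq:entropy}
\log N\big(s\epsilon,\{\sigma F:\ 0<\sigma\le s,\ F\in\SSn\},\|\cdot\|_*\big)\le C(\ell^{-d}+\epsilon^{-\gamma}).
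\end{equation}
\end{lemma}

\begin{proof}
Let $\SSn$ be the intersection of the two stated norm conditions with the symmetric convex set
\[
\SSn'=\Big\{\sum_{i\le x}\xi_i^2\le Kx\ \text{ for all integers }x\ge\ell^{-d}\Big\}.
\]
For $K\ge6$, the chi-squared tail bound gives $\Pr(F\notin\SSn')\le\sum_{x\ge\ell^{-d}}e^{-Kx/4}$. The first norm condition is handled by \eqref{eq:fern}. For the second, note that $\|F\|_\infty^2\gtrsim x^{-2\alpha/d}\sum_{i\le x}\xi_i^2$. The last sum is below $x/2$ with probability at most $e^{-x/16}$. Hence $\Pr(\|F\|_\infty<cx^{-\nu/d})\le e^{-x/16}$, and we take $x=\lceil16(A+1)\ell^{-d}\rceil$. For large $K$ these bounds give the probability estimate.

Since $\sigma F\in s\SSn'$ for $\sigma\le s$, it remains to cover $\SSn'$. Fix an integer $x\ge\ell^{-d}$. Summing over dyadic blocks shows that on $\SSn'$,
\[
\sum_{i>x}i^{-2(\alpha+1)/d}\xi_i^2\lesssim x^{-2/\gamma}.
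\]
For $i\le x$, round $\xi_i$ to a grid of step $\omega_i\le1$. By \eqref{eq:scale} and \eqref{eq:omega}, this gives a net of radius $Cx^{-1/\gamma}$ for $\|\cdot\|_*$. The grid cells that are used lie in a Euclidean ball of radius $(\sqrt K+1)\sqrt x$ in $\R^x$, whose volume is at most $C^x$. By \eqref{eq:omega} there are at most $e^{Cx}$ of them. Taking $x\asymp\ell^{-d}+\epsilon^{-\gamma}$ proves \eqref{eq:entropy}.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\theta\in C^k$, $\Lambda\ge1$ and $f\ge f_->0$. Suppose that the derivatives of $\theta$ of order $j$ are bounded by $\Lambda^j$ for $1\le j\le k$. Then $\|u_\theta\|_{H^{j+1}}\lesssim\Lambda^j/f_-$ for $0\le j\le k$.
\end{lemma}

\begin{proof}
The case $j=0$ is the energy estimate. For $j\ge1$, equation \eqref{eq:nondiv} and Leibniz's rule give
\[
\|u_\theta\|_{H^{j+1}}\lesssim\|\Delta u_\theta\|_{H^{j-1}}\lesssim\sum_{i=1}^j\Lambda^i\|u_\theta\|_{H^{j+1-i}}+\Lambda^{j-1}/f_- .
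\]
The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
Write $u=u_\theta$. Choose $b'>b$ for which \eqref{eq:b} still holds, and let $\kappa>3b'/2$ be its left side at $b'$. Put $\rho=\ell^{b'}$ and $\eta=\ell^{(\beta+1)/2}$. Then $D(\theta)\lesssim\eta$ and
\begin{equation}\label{eq:kappa}
\eta^{1-t}\rho^{-(m+1)t}=\ell^\kappa .
\end{equation}
Since $(m+1)t>2+d/2$, it follows that $\eta=o(\rho^{2+d/2})$.

\emph{Step 1: $f$ is neither tiny nor huge on a whole ball.} Let $B\subset\OO$ be a ball of radius $\rho$. Let $\varphi\in C_c^\infty(B)$ take values in $[0,1]$ and equal one on the concentric ball of radius $\rho/2$, with derivatives of order $j\le2$ bounded by $C\rho^{-j}$. Put $U=\|u_0\|_\infty+1$. Testing \eqref{eq:pde} with $\varphi^2e^{-u}$ gives
\[
\int g\varphi^2e^{-u}=\int fe^{-u}\big(2\varphi\nabla u\cdot\nabla\varphi-\varphi^2|\nabla u|^2\big)\le\int f|\nabla\varphi|^2\lesssim\rho^{d-2}\sup_Bf .
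\]
The set $\{u>U\}$ has measure $O(\eta^2)=o(\rho^d)$, so the left side is at least $c\rho^d$. Thus
\begin{equation}\label{eq:sup}
\sup_Bf\gtrsim\rho^2 .
\end{equation}
Next let $\bar u=\min(u,U)$. Then $|\bar u-u_0|\le U\min(|v|,1)$, so $\|\bar u-u_0\|_{L^2}\lesssim\eta$. Testing \eqref{eq:pde} with $\bar u$ gives $\int f|\nabla\bar u|^2=\int g\bar u\lesssim1$. Testing the equation for $u_0$ with $\varphi$ gives
\[
\rho^d\lesssim\int g\varphi=\int f_0\nabla\bar u\cdot\nabla\varphi+\int(\bar u-u_0)\nabla\cdot(f_0\nabla\varphi)\lesssim\rho^{d/2-1}\big(\inf_Bf\big)^{-1/2}+\eta\rho^{d/2-2}.
\]
The last term is $o(\rho^d)$. Therefore
\begin{equation}\label{eq:inf}
\inf_Bf\lesssim\rho^{-d-2}.
\end{equation}

\emph{Step 2: polynomial bounds.} By the hypothesis and \eqref{eq:int1},
\[
\|\theta\|_{C^j}\lesssim\ell^{-bj}(1+\|\theta\|_\infty),\qquad j\le k .
\]
For large $n$, every point of $\bar\OO$ lies in the closure of a ball $B\subset\OO$ of radius $\rho$. Apply this to a point where $|\theta|$ is largest. The oscillation of $\theta$ on $\bar B$ is $O(\rho\ell^{-b})(1+\|\theta\|_\infty)=o(1)(1+\|\theta\|_\infty)$. Hence \eqref{eq:sup} and \eqref{eq:inf} force $\|\theta\|_\infty\lesssim\log n$. As $b'>b$, for large $n$ we obtain
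\begin{equation}\label{eq:der}
\|\theta\|_{C^j}\le\rho^{-j},\qquad1\le j\le k .
\end{equation}
The oscillation of $\theta$ on each such ball is now bounded, so \eqref{eq:sup} gives $f\gtrsim\rho^2$ everywhere. Since $m\le k+1$ and $m\le\beta+1$, Lemma~\ref{lem:reg} yields $\|v\|_{H^m}\lesssim\rho^{-m-1}$.

\emph{Step 3: $v$ is small in $C^2$.} Let $V=\max(1,\|v\|_\infty)$. Then $\|v\|_{L^2}\lesssim V\eta$. By \eqref{eq:int2} and \eqref{eq:kappa},
\[
\|v\|_{C^2}\lesssim V\ell^\kappa,\qquad\|v\|_{C^1}\lesssim V\ell^\kappa(\eta\rho^{m+1})^{1/m}\le V\ell^\kappa\rho .
\]
In particular $\|v\|_\infty=o(V)$, which forces $V=1$. With \eqref{eq:der}, the function $R=\Delta v+\nabla\theta\cdot\nabla v$ satisfies $\|R\|_\infty\lesssim\ell^\kappa$.

\emph{Step 4: $q$ is small in $C^1$.} Subtracting \eqref{eq:nondiv} for $\theta_0$ from \eqref{eq:nondiv} for $\theta$ gives the transport equation
\begin{equation}\label{eq:transport}
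(g/f_0)(1-e^{-q})-\nabla u_0\cdot\nabla q=R\quad\text{on }\bar\OO ,
\end{equation}
of the kind studied by \citet{Ri81}. On $\partial\OO$ we have $\nabla u_0=-|\nabla u_0|\mathbf n$, where $\mathbf n$ is the outer normal. Hence $-\nabla u_0\cdot\nabla q\ge0$ at a maximum of $q$, whether it is interior or on the boundary. The reverse inequality holds at a minimum. Evaluating \eqref{eq:transport} at these points gives
\[
1-e^{-\max q}\le C\ell^\kappa,\qquad 1-e^{-\min q}\ge-C\ell^\kappa .
\]
So $\|q\|_\infty\lesssim\ell^\kappa$. Finally, by \eqref{eq:int1} and \eqref{eq:der},
\[
\|q\|_{C^1}\lesssim\|q\|_\infty^{2/3}\|q\|_{C^3}^{1/3}\lesssim\ell^{2\kappa/3-b'}\to0 .
\]
All the bounds are uniform over the functions $\theta$ in the statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
Since $u_0$ is not constant, we can rotate coordinates so that $\nabla u_0(x_0)=(a,0,\dots,0)$ with $a>0$, for some $x_0\in\OO$. Fix a nonzero $\varphi\in C_c^\infty((0,1)^d)$. Let $Q\subset\OO$ be a cube centred at $x_0$ on which $|\nabla u_0-\nabla u_0(x_0)|\le\varepsilon$, where $\varepsilon$ is chosen below. Divide $Q$ into $J=L^d$ cubes $Q_i=x_i+(0,h)^d$, so that $h\asymp1/L$. Put
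\[
\varphi_i=h^{-d/2}\varphi\Big(\frac{\cdot-x_i}h\Big),\qquad\psi_i=h\,\partial_1\varphi_i,\qquad T_i(\theta)=h\int(e^\theta-f_0)\nabla u_0\cdot\nabla\varphi_i .
\]
The equations for $u_\theta$ and $u_0$ give $T_i(\theta)=h\int v\,\nabla\cdot(f\nabla\varphi_i)$. For $\theta\in\BB$ it follows that $|T_i(\theta)|\lesssim h^{-1}\|v\|_{L^2(Q_i)}$, and so
\begin{equation}\label{eq:T}
\sum_iT_i(\theta)^2\lesssim h^{-2}\|v\|_{L^2}^2 .
\end{equation}

The functional $T_i$ depends only on the restriction of $\theta$ to $Q_i$. Let $0<f_-\le f_+$ bound $e^\theta$ on $\BB$. At any $\theta\in\BB$, the derivative of $T_i$ in the direction $\psi_i$ is
\[
\int e^\theta\psi_i\,\nabla u_0\cdot h\nabla\varphi_i\ \ge\ af_-\|\partial_1\varphi\|_{L^2}^2-\varepsilon f_+\|\nabla\varphi\|_{L^2}^2 .
\]
Fix $\varepsilon$ so that the right side equals some $c_0>0$. It does not depend on $L$. Because $\BB$ is convex, if $\theta$ and $\theta'=\theta+\sum s_i\psi_i$ both lie in $\BB$, then $|T_i(\theta')-T_i(\theta)|\ge c_0|s_i|$. Together with \eqref{eq:T}, this shows that for every function $w$ the set
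\[
\Gamma_w=\Big\{s\in\R^J:\ \theta=w+\sum s_i\psi_i\in\BB,\ \|u_\theta-u_0\|_{L^2}\le r\Big\}
\]
has diameter at most $Cr/h$. Its volume is therefore at most $\{Cr/(h\sqrt J)\}^J$.

Choose an orthonormal basis of $\mathbb H$ whose first $J$ elements span the $\psi_i$. Expanding $F$ in this basis gives $F=\sum_i\zeta_i\psi_i+F'$, where $\zeta\sim N(0,G^{-1})$ is independent of $F'$ and $G_{ij}=\langle\psi_i,\psi_j\rangle_{\mathbb H}$. The supports of the $\psi_i$ are disjoint, so $\|\sum s_i\psi_i\|_{H^j}\lesssim h^{-j}|s|$ for integers $j$. By interpolation the same holds for $j=\alpha$. The eigenvalues of $G$ are thus at most $Ch^{-2\alpha}$, and the density of $\sigma\zeta$ is at most $(Ch^{-\alpha}/\sigma)^J$.

Condition on $F'$ and take $w=\sigma F'$. Since $\sqrt J\asymp h^{-d/2}$, the probability in the lemma is at most
\[
\Big(\frac{C\,r\,h^{d/2-1-\alpha}}{\sigma}\Big)^J\le\Big(\frac{C'rL^{\nu+1}}{\sigma}\Big)^{L^d}.
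\]
If $\sigma/r\ge eC'$, take $L=\lfloor\{\sigma/(eC'r)\}^{1/(\nu+1)}\rfloor$. The bound is then at most $e^{-L^d}\le\exp\{-c(\sigma/r)^\gamma\}$. For smaller $\sigma/r$ the claim holds after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adapt}]
If $\beta=\nu$, condition \eqref{eq:mass} is automatic. If $\beta<\nu$, then $\sigma_n\to\infty$ and $\pi([\sigma_n,2\sigma_n])\gtrsim\sigma_n^{1-a}$. This is a power of $n$, so \eqref{eq:mass} holds. Apply Theorem~\ref{th:main}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Let $M_0$ be the constant of Theorem~\ref{th:main}. Since $\sigma_n/\delta_n=\ell^{-(\nu+1)}$, Lemma~\ref{lem:mass} gives
\[
\Pi\big(\sigma>M\sigma_n,\ \theta\in\BB,\ \|v\|_{L^2}\le M_0\delta_n\big)\le C\exp\{-c(M/M_0)^\gamma\ell^{-d}\}.
\]
This set is negligible for large $M$, which proves the first claim.

We may now assume that $\theta\in\BB$, $\|v\|_{L^2}\lesssim\delta_n$, $\sigma\lesssim\sigma_n$ and $F\in\SSn$. Then $\|\theta\|_\infty\lesssim1$ and $\|\theta\|_{C^k}\lesssim\ell^{\beta-\alpha}$. By \eqref{eq:int1}, Lemma~\ref{lem:reg} applies with $\Lambda\asymp\ell^{(\beta-\alpha)/k}$, and it gives $\|u_\theta\|_{H^{k+1}}\lesssim\ell^{\beta-\alpha}$.

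Extend $u_0\in H^{\beta+1}$ to $\R^d$ and remove the frequencies above $1/\ell$. The resulting function $\tilde u$ satisfies
\[
\|u_0-\tilde u\|_{L^2}\lesssim\delta_n,\qquad\|u_0-\tilde u\|_{H^2}\lesssim\ell^{\beta-1},\qquad\|\tilde u\|_{H^{k+1}}\lesssim\ell^{\beta-\alpha}.
\]
Interpolate $u_\theta-\tilde u$ between $L^2$ and $H^{k+1}$, and use $k+1\ge\nu$. This gives
\[
\|v\|_{H^2}\lesssim\ell^{\beta-1}+\ell^{\beta+1-2(\alpha+1)/(k+1)}\lesssim\ell^{\beta-1-(d+2)/\nu}.
\]

We conclude with an energy argument in the manner of \citet{BCDPW17}. Put $w=e^q-1$. Multiplying \eqref{eq:transport} by $f$ gives $gw-f_0\nabla u_0\cdot\nabla w=\nabla\cdot(f\nabla v)$. Multiply by $w$ and integrate by parts to get
\[
\frac12\int_\OO gw^2+\frac12\int_{\partial\OO}f_0|\nabla u_0|w^2=\int_\OO w\,\nabla\cdot(f\nabla v).
\]
Hence $\|w\|_{L^2}\lesssim\|v\|_{H^2}$ on $\BB$. On $\BB$, both $|q|$ and $|f-f_0|$ are bounded by a multiple of $|w|$, and the second claim follows.
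\end{proof}

\end{document}
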